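\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill\rule{5pt}{6pt}\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HP}{\mathbb H}
\newcommand{\SC}{\mathcal S}
\newcommand{\AC}{\mathcal A}
\newcommand{\LC}{\mathcal L}
\newcommand{\TC}{\mathcal T}
\newcommand{\VC}{\mathcal V}
\newcommand{\WC}{\mathcal W}
\newcommand{\PC}{\mathcal P}
\newcommand{\BC}{\mathcal B}
\newcommand{\cone}{\overline V_+}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\w}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
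\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{Convoluted Generalized White Noise: Necessary and Sufficient
Conditions for the Analytic Continuation to Wightman Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $F$ be a non-Gaussian generalized white noise over $\R^d$, $d\ge2$, with
moments of all orders. We determine all Euclidean invariant kernels $G$ for
which the Schwinger functions of $X=G*F$ continue to tempered Wightman
distributions with the spectral property. This happens if and only if the
radial profile of $G$ extends holomorphically, with tempered growth, to the
right half-plane. Any one nonzero truncated Schwinger function of order
$n\ge3$ decides the question. No mass gap is needed, and invariance,
locality, hermiticity and the cluster property always follow.

We also determine the kernels that yield a quantum field with indefinite
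metric. The Hilbert space structure condition holds if and only if the growth
exponent of the continued profile at infinity can be taken arbitrarily small.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Convolution of a generalized (L\'evy) white noise $F$ with an invariant kernel
$G$ produces a Euclidean random field $X=G*F$. Its truncated Schwinger
functions are multiples of
\begin{equation}\label{Gn}
G^{(n)}(y_1,\dots,y_n)=\int_{\R^d}G(x-y_1)\cdots G(x-y_n)\,dx .
\end{equation}
They are explicit enough for one to attempt the continuation to Minkowski
space without the help of reflection positivity. This was carried out in
\cite{AIK} for a quaternionic Cauchy--Riemann equation and in \cite{AW} for
the inverse Laplacian.

The general theorem for scalar fields is due to Albeverio, Gottschalk and Wu
\cite[Theorem 7.10]{AGW}. It concerns superpositions
\begin{equation}\label{old}
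G=\int C_m\,\nu(dm^2),\qquad \supp\nu\subset[m_0^2,\infty),\quad m_0>0,\qquad
\int m^{-2}|\nu|(dm^2)<\infty ,
\end{equation}
of free covariances $C_m$, with a signed measure $\nu$. It assumes in addition
that a certain integral over the masses defines a tempered distribution. The
conclusion is that the Schwinger functions continue to Wightman distributions
which satisfy the relativistic postulates other than positivity. The additional
assumption is checked in \cite{AGW} for compactly supported $\nu$ and for the
Green functions of $(-\Delta+m_0^2)^\alpha$ with $0<\alpha<1$.

For $0<\alpha\le\frac12$ the same authors \cite{AGW2} verified the Hilbert
space structure condition of Morchio and Strocchi \cite{MS}, so that these
models are quantum fields with indefinite metric. The corresponding statement
for signed mass distributions is recorded in \cite[Section 2.2]{AGY}. Vector
fields solving covariant differential equations are studied in
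\cite{BGL,AGW3}. Albeverio and Gottschalk \cite{AG} proved, for $d\ge3$, that
the non-Gaussian models built from $(-\Delta+m_0^2)^\alpha$ never have positive
metric. The continuation theorems in these works give sufficient conditions
for particular families of kernels. In the opposite direction, complex
singularities of a propagator are known to be incompatible with a tempered
two-point Wightman function; see e.g.\ \cite{HK}. For $X$ this restricts only
the square of the Fourier transform of $G$.

In this paper we give conditions that are both necessary and sufficient. Let
$d\ge2$, let $F$ be non-Gaussian, and let $G$ be any real invariant kernel for
which $X$ has finite variance. Theorem \ref{main} states the following.
\begin{enumerate}
\item The Schwinger functions of $X$ continue to Wightman distributions if and
only if $G(x)=\gamma(|x|)$ for $x\ne0$, where $\gamma$ is holomorphic for
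$\Re r>0$ and
\begin{equation}\label{growth}
|\gamma(r)|\le C\,(1+|r|)^{a}\,(1+1/\Re r)^{N}
\end{equation}
for some $C,a,N\ge0$. The Wightman distributions are then Poincar\'e invariant,
local and hermitian, and they have the cluster property.
\item If one nonzero truncated Schwinger function of order $n\ge3$ has such a
continuation, then all Schwinger functions have one.
\item The Hilbert space structure condition holds if and only if
\eqref{growth} holds for every $a>0$, with $C$ and $N$ depending on $a$.
\end{enumerate}
Thus the mass gap and the temperedness assumption of \cite{AGW} can be dropped,
and the measure $\nu$ can be replaced by an invariant spectral distribution of
any order. No further enlargement is possible. The second statement is false
for $n=2$, and it is also false in dimension one. We treat scalar fields only.

For sufficiency we split the time integral in \eqref{Gn} at the times $y_j^0$,
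as is done in \cite{AGW}. We then deform it as a contour, and never decompose
$G$ into sharp masses. The resulting formula is a relative of the
Schwinger--Keldysh contour and of the Feynman rules for Wightman functions
\cite{Os,St}. For necessity we first pass from Schwinger functions to functions
holomorphic in the momenta, a classical idea \cite{Ru,EE}. The main difficulty
is that the hypothesis says nothing about coinciding points, where $G^{(n)}$ may
be very singular. We remove these points by differential operators adapted to
the rotations, and obtain a family of ordinary differential equations for the
Fourier transform of $G$. For the third statement we use test functions with
spacelike spectrum, which serve a different purpose in \cite{AG}.

Section \ref{s1} introduces the fields, and Section \ref{s2} contains the facts
on Laplace transforms that we need. Sufficiency is proved in Section \ref{s3}
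and necessity in Section \ref{s4}. Section \ref{s5} treats the Hilbert space
structure condition. In Section \ref{s6} we collect the results and give
examples.

\section{The Random Fields and their Schwinger Functions}\label{s1}

Throughout, $d\ge2$, $x=(x^0,\vec x)$ and $\R^d_+=\{x^0>0\}$. We write
$\w x=1+|x|$ and $\HP=\{z\in\C:\Re z>0\}$. The Fourier transform is
$\hat T(k)=\int e^{-ik\cdot x}T(x)\,dx$, and the Schwartz norms are
$\|f\|_N=\max_{|\alpha|\le N}\sup\w x^N|\partial^\alpha f|$. The Minkowski
product is $[q,x]=q^0x^0-\vec q\cdot\vec x$, and $\cone=\{q^0\ge|\vec q|\}$.
The constants $C,c,N$ may change from line to line.

\begin{Definition}
A real, $O(d)$-invariant $G\in\SC'(\R^d)$ is called an admissible kernel if
$\w k^{-N}\hat G\in L^2$ for some $N$. We then write $\hat G(k)=g(|k|^2)$.
\end{Definition}

For such $G$ the function $g$ is real, and $\vp\mapsto G*\vp$ is continuous from
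$\SC$ to $L^2\cap L^\infty$. Conversely, suppose that $G*\SC\subset L^2$. The
closed graph theorem, applied with translates of a bump function in momentum
space, gives $\w k^{-N}\hat G\in L^2$. So admissibility is exactly what is needed
for finite variance. It includes the invariant kernels mapping $\SC$ to $\SC$,
which are the setting of \cite{AGW}.

Let $F$ be the centered generalized white noise with L\'evy characteristic
\[
\psi(t)=-\tfrac12\sigma^2t^2+\int_{\R\setminus\{0\}}(e^{ist}-1-ist)\,dM(s),
\qquad \int|s|^n\,dM(s)<\infty\quad(n\ge2).
\]
The field $X=G*F$ has the characteristic functional
$\exp\int\psi(G*\vp)\,dx$; see \cite[Proposition 2.3 and Remark 2.4]{AGW}. Its
moments are the Schwinger functions $S_n$. Differentiating the logarithm of the
characteristic functional gives the truncated functions: $S_1^T=0$ and, for
$n\ge2$,
\[
S_n^T=c_nG^{(n)},\qquad
G^{(n)}(\vp_1\otimes\cdots\otimes\vp_n)=\int\prod_{l=1}^nG*\vp_l\,dx,\qquad
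c_n=\sigma^2\delta_{n2}+\int s^n\,dM .
\]
We call $F$ non-Gaussian if $M\ne0$. In that case $c_n>0$ for all even $n$.

\begin{Definition}\label{cont}
A translation invariant $S\in\SC'(\R^{dn})$ has a Wightman continuation if
there is a tempered distribution $w$, supported in $\cone^{\,n-1}$, such that
\[
S(y)=\int\exp\Big(-\sum_j(q_j^0\xi_j^0+i\vec q_j\cdot\vec\xi_j)\Big)w(q)\,dq,
\qquad \xi_j=y_{j+1}-y_j,
\]
on the region $y_1^0<\dots<y_n^0$. The continuation is the distribution
\[
W(x)=\int\exp\Big(i\sum_j[q_j,x_{j+1}-x_j]\Big)w(q)\,dq .
\]
\end{Definition}

This is the notion used in \cite[Section 7.2]{AGW}. The distribution $W$ is
unique, and it is the boundary value of $S$ at $y_l=(-ix_l^0,\vec x_l)$. Since
$\cone$ is a convex cone, continuation is compatible with the products that
occur in truncation. Hence all $S_n$ have continuations $W_n$ if and only if all
$S_n^T$ have continuations, and the latter are then the truncated functions
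$W_n^T$.

Invariance, locality and hermiticity have their usual meaning \cite{SW}. The
cluster property of $W_n^T$ says that $W_n^T(f_1\otimes\cdots\otimes f_n)\to0$
when $f_{j+1},\dots,f_n$ are translated by $\lambda a$ and $\lambda\to\infty$.
Here $0<j<n$ and $a$ is spacelike. The strong spectral condition with mass gap
$m_0>0$ says that $[q_j,q_j]\ge m_0^2$ for all $j$ on the support of the
distribution $w$ belonging to $W_n^T$.

\begin{Definition}[\cite{MS,AGW2}]
The sequence $\{W_n\}$ satisfies the Hilbert space structure condition (HSSC) if
there are Hilbert seminorms $p_n$ on $\SC(\R^{dn})$ with
\[
|W_{m+n}(f^*\otimes h)|\le p_m(f)\,p_n(h)
\]
for all $m,n\ge0$. Here $f^*(x_1,\dots,x_m)=\overline{f(x_m,\dots,x_1)}$.
\end{Definition}

\begin{Remark}\rm
If $G*\SC\subset L^1$, as in \cite{AGW}, then $F$ may have a nonzero mean. This
only makes $S_1^T=W_1^T$ a constant, and our results remain valid. One adds
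$\|f\|_{L^1}$ to the seminorm \eqref{semi} below.
\end{Remark}

\section{Laplace Transforms and Radial Distributions}\label{s2}

\subsection{The mathematical background}

For a tempered distribution $w$ on $\R^{dm}$ we consider the Laplace transform
\[
U(x_1,\dots,x_m)=\int\exp\Big(-\sum_j(q_j^0x_j^0+i\vec q_j\cdot\vec x_j)\Big)w(q)\,dq .
\]
We use two forms of the standard description of such transforms
\cite[Section 2-3]{SW}, \cite[Theorem IX.16]{RS}. In the second form the spatial
variables are parameters, handled by the kernel theorem.

\medskip\noindent
(L1) Put $\delta(x)=\Re x^0-|\Im\vec x|$ and $\TC=\{x\in\C^d:\delta(x)>0\}$. The
transforms of the $w$ supported in $\cone^{\,m}$ are exactly the holomorphic
functions on $\TC^m$ with a bound
\begin{equation}\label{tube}
|U(x)|\le C\w x^N\big(1+1/\min\nolimits_j\delta(x_j)\big)^N .
\end{equation}

\noindent
(L2) Let $\LC_m$ be the space of transforms of the $w$ supported in
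$\{q_1^0,\dots,q_m^0\ge0\}$. A distribution on $(\R^d_+)^m$ belongs to $\LC_m$ if
and only if it extends to a holomorphic function of the times $\tau\in\HP^m$,
with values in $\SC'(\R^{(d-1)m})$, such that
\[
|\langle U(\tau),\vp\rangle|\le C\w\tau^N\big(1+1/\min\nolimits_j\Re\tau_j\big)^N\|\vp\|_N .
\]
The space $\LC_m$ is stable under differential operators with polynomial
coefficients. In the next lemma, rotations act on all $m$ variables at once.

\begin{Lemma}\label{cov}
Let $E\subset\LC_m$ be a finite dimensional space, invariant under infinitesimal
rotations. Then every $U\in E$ is the transform of a distribution supported in
$\cone^{\,m}$. If the infinitesimal rotations annihilate $U$, this distribution
is Lorentz invariant.
\end{Lemma}

\begin{proof}
On the Laplace kernel, $x^0\partial_{x^j}-x^j\partial_{x^0}$ acts as
$i(q^j\partial_{q^0}+q^0\partial_{q^j})$, and spatial rotations act as spatial
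rotations. The distributions $w$ belonging to $E$ therefore form a finite
dimensional space invariant under the Lorentz algebra, and hence under the
connected Lorentz group. So all Lorentz transforms of $\supp w$ lie in
$\{q_1^0,\dots,q_m^0\ge0\}$, which forces $\supp w\subset\cone^{\,m}$. The last
assertion follows from the same correspondence of generators.
\end{proof}

For $t\in\R^m$ put $t_{m+1}=0$ and $\VC(t)=\prod_{1\le i<j\le m+1}(t_i-t_j)$.

\begin{Lemma}\label{FT}
Let $T\in\SC'(\R^{dm})$ and put $y_{m+1}=0$. Suppose that on each region
$y^0_{\pi(1)}<\dots<y^0_{\pi(m+1)}$, with $\pi$ a permutation, $T$ belongs to
$\LC_m$ as a distribution in the differences $y_{\pi(j+1)}-y_{\pi(j)}$. Then for
large $N$ the restriction of $\VC(\partial_{k^0})^N\hat T$ to $(\R^d_+)^m$
belongs to $\LC_m$.
\end{Lemma}

\begin{proof}
Test $T$ in the spatial variables with $\vp$. This gives $T_\vp\in\SC'(\R^m)$,
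whose order is bounded independently of $\vp$. By (L2), $\VC^NT_\vp$ agrees off
$\{\VC=0\}$ with a polynomially bounded function when $N$ is large. The
difference has bounded order and is supported in $\{\VC=0\}$, so a further
power of $\VC$ annihilates it. After increasing $N$, the distribution
$\VC^NT_\vp$ is therefore a function.

Its Fourier transform at $z\in\R^m$ is a sum over $\pi$ of integrals
\[
\int_{(0,\infty)^m}e^{-i\sum\omega_j\xi_j}\,U_\pi(\xi)\,d\xi ,
\]
where the $\xi_j$ are the successive time differences. Each $\omega_j$ is, up to
a sign $\pm$, the sum of a nonempty subset of $z_1,\dots,z_m$. Since $\VC$ is
divisible by $\xi_1\cdots\xi_m$, the function $U_\pi$ is holomorphic on $\HP^m$
with
\[
|U_\pi(\xi)|\le C\|\vp\|_{N'}\w\xi^{N'}\prod_j(|\xi_j|/\Re\xi_j)^{N'} .
\]
For $z\in(0,\infty)^m$ we replace the $j$-th half-line by the path
$0\to\ve\to\ve\mp i\infty$. To justify this, insert $e^{-\eta\sum\xi_j}$ and let
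$\eta\downarrow0$ after the deformation. The new integrals are holomorphic in
$z\in\HP^m$ and independent of $\ve>0$. The choice $\ve=1/\w z$ gives the bound
in (L2). The spatial Fourier transform acts only on $\vp$.
\end{proof}

\subsection{Radial distributions}

\begin{Definition}
$\AC$ is the set of holomorphic functions on $\HP$ which satisfy \eqref{growth}
for some $C,a,N\ge0$. The subset $\AC_0$ consists of those which satisfy it for
every $a>0$, with suitable $C$ and $N$.
\end{Definition}

The identity $2(\Re\sqrt z)^2=|z|+\Re z$ gives
\begin{equation}\label{sqrt}
\Re\sqrt{\tau^2+b}\ \ge\ \Re\tau\qquad(\tau\in\HP,\ b\ge0).
\end{equation}
The next proposition is a K\"all\'en--Lehmann representation without positivity.

\begin{Proposition}\label{radial}
For an $O(d)$-invariant $T\in\SC'(\R^d)$ the following are equivalent.
\begin{enumerate}
\item $T(x)=\gamma(|x|)$ on $\R^d\setminus\{0\}$ for some $\gamma\in\AC$.
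\item On $\R^d_+$, $T$ is the Laplace transform of a Lorentz invariant tempered
distribution $\rho$ supported in $\cone$.
\item $\hat T(k)=\gamma_1(|k|)$ on $\R^d\setminus\{0\}$ for some $\gamma_1\in\AC$.
\end{enumerate}
If moreover $e^{m_0r}\gamma(r)\in\AC$ with $m_0>0$, then
$\supp\rho\subset\{q^0\ge m_0\}$.
\end{Proposition}

\begin{proof}
Assume 1. By \eqref{sqrt}, the function $\gamma(\sqrt{\tau^2+|\vec x|^2})$
satisfies the bound in (L2). Lemma \ref{cov} gives 2. The same argument, applied
after multiplication by $e^{m_0\tau}$, proves the last assertion. Conversely, 2
implies 1 by (L1), with $\gamma(r)=T(r,\vec0)$.

Assume 2. Since $T$ is even, Lemma \ref{FT} applies with $m=1$ and gives
$\partial_{k^0}^N\hat T\in\LC_1$. Integration from $\tau=1$ preserves the bound
in (L2), and polynomials in $\tau$ with coefficients in $\SC'$ satisfy it. Hence
$\hat T\in\LC_1$, and Lemma \ref{cov} and (L1) give 3. Exchanging $T$ and
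$\hat T$ shows that 3 implies 1.
\end{proof}

\section{Analytic Continuation I: Construction of the Wightman Functions}\label{s3}

In this section $G$ is admissible, with profile $\gamma\in\AC$ and spectral
distribution $\rho$. By Proposition \ref{radial}, $g$ extends holomorphically to
$\Omega=\C\setminus(-\infty,0]$, and $g(r^2)\in\AC$.

\subsection{Regular kernels}

We call $G$ \emph{regular} if, for $0<\ve\le1$ and $|\Re z|\ge\ve$,
\begin{equation}\label{reg}
|g(z^2+|\vec k|^2)|\le C\ve^{-N}(1+|z|+|\vec k|)^{-d-1}.
\end{equation}
Then $\hat G\in L^1\cap L^2$.

The general case reduces to this one. Fix $\mu\ge1$ and put
$\omega=(\mu^2+|\vec k|^2)^{1/2}$. For $|\Re z|\ge\ve$ we have
\[
|\mu^2+z^2+|\vec k|^2|=|z-i\omega|\,|z+i\omega|\ge\ve\,(|z|^2+\omega^2)^{1/2}.
\]
Together with \eqref{sqrt}, this shows that $g_0(s)=(\mu^2+s)^{-J}g(s)$ defines a
regular kernel $G_0$ for large $J$, and
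\begin{equation}\label{reduce}
G=(\mu^2-\Delta)^JG_0,\qquad
G^{(n)}=\prod_{l=1}^n(\mu^2-\Delta_{y_l})^J\,G_0^{(n)} .
\end{equation}
Under continuation, $\mu^2-\Delta$ becomes $\mu^2+\Box$.

Let $E=(L^2\cap L^\infty)(\R^{d-1})$ and $E_+=(L^2\cap L^\infty)(\R^d_+)$.

\begin{Lemma}\label{K}
Let $G$ be regular and put $K(\tau,\vec x)=\gamma(\sqrt{\tau^2+|\vec x|^2})$. The
maps $\tau\mapsto K(\tau,\cdot)\in E$ and
$\tau\mapsto K(\tau+\cdot,\cdot)\in E_+$ are holomorphic on $\HP$ and extend
continuously to $\overline\HP$. Their norms are at most $C\w{\Im\tau}^N$.
\end{Lemma}

\begin{proof}
Let $\Gamma_\ve$ be the path $-\ve+i\infty\to-\ve\to\ve\to\ve+i\infty$. For
$\tau>0$, Fourier inversion, \eqref{reg} and Cauchy's theorem give
\[
K(\tau,\vec x)=(2\pi)^{-d}\int d\vec k\int_{\Gamma_\ve}
e^{iz\tau+i\vec k\cdot\vec x}g(z^2+|\vec k|^2)\,dz .
\]
By analyticity this holds on $\HP$. Take $\ve=1/\w{\Im\tau}$, so that
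$|e^{iz\tau}|\le e\cdot e^{-\Im z\Re\tau}$ on $\Gamma_\ve$.

The horizontal part of the path gives a contribution bounded in $L^\infty$,
because $\hat G\in L^1$. It is bounded in $L^2(\R^d_+)$ by Plancherel's theorem.
It is bounded in $L^2(\R^{d-1})$ by Plancherel's theorem and the Schwarz
inequality in $z$. The vertical parts have $E$-norm at most
\[
C\ve^{-N}\int_0^\infty e^{-\eta\Re\tau}(1+\eta)^{-2}d\eta\le\frac{C\ve^{-N}}{1+\Re\tau},
\]
which is square integrable in $\Re\tau$. This proves the bounds. Continuity and
holomorphy follow from the same estimates with $\ve$ fixed, by dominated
convergence.
\end{proof}

\subsection{The continuation of the truncated Schwinger functions}

\begin{Theorem}\label{suff}
Let $G$ be admissible with $\gamma\in\AC$. For every $n\ge2$, $G^{(n)}$ has a
Wightman continuation $\WC_n$. It is Poincar\'e invariant, local and hermitian,
and it has the cluster property of truncated functions. If
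$e^{m_0r}\gamma(r)\in\AC$ with $m_0>0$, then $\WC_n$ satisfies the strong spectral
condition with mass gap $m_0$.
\end{Theorem}

\begin{proof}
All these properties are preserved by the operators $\prod_l(\mu^2+\Box_l)^J$.
By \eqref{reduce} we may assume that $G$ is regular. In the case of a mass gap
we take $\mu\ge m_0$. Then $\rho=(\mu^2-[q,q])^J\rho_0$ shows that the spectral
distribution $\rho_0$ of $G_0$ is also supported in $\{q^0\ge m_0\}$, and only
this will be used.

For $\Re\tau_1\le\dots\le\Re\tau_n$ and $\vec y_l\in\R^{d-1}$ define
\begin{gather}
B_j(\tau)=\int d\vec x\ \prod_{l\le j}K(\tau-\tau_l,\vec x-\vec y_l)
\prod_{l>j}K(\tau_l-\tau,\vec x-\vec y_l),\nonumber\\
\Phi=\int_{\tau_1-\infty}^{\tau_1}B_0\,d\tau
+\sum_{j=1}^{n-1}\int_{\tau_j}^{\tau_{j+1}}B_j\,d\tau
+\int_{\tau_n}^{\tau_n+\infty}B_n\,d\tau .\label{Phi}
\end{gather}
The paths are horizontal half-lines and straight segments, so all time arguments
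of $K$ lie in $\overline\HP$. Estimate two factors in $L^2$ and the others in
$L^\infty$. By Lemma \ref{K}, the integrals converge absolutely, and $\Phi$ is
continuous. It is holomorphic in the $\tau_l$ where the inequalities are strict.
Uniformly in the $\vec y_l$,
\begin{equation}\label{Phibound}
|\Phi|\le C\big(1+\max\nolimits_j|\tau_{j+1}-\tau_j|\big)^N .
\end{equation}
For real $\tau_l=y_l^0$ we have $\Phi=G^{(n)}(y)$. By (L2) and Lemma \ref{cov},
$G^{(n)}$ has a Poincar\'e invariant continuation. It is the continuous function
$\WC_n(x)$ obtained from $\Phi$ at $\tau_l=-ix_l^0$, $\vec y_l=\vec x_l$.

\emph{Locality.} If $x_j-x_{j+1}$ is spacelike, we may assume by invariance that
$\tau_j=\tau_{j+1}$. The $j$-th segment in \eqref{Phi} is then a point. All other
terms are symmetric in $\vec y_j$ and $\vec y_{j+1}$.

\emph{Hermiticity.} The identity
\[
\overline{\Phi(\tau_1,\dots,\tau_n;\vec y_1,\dots,\vec y_n)}
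=\Phi(-\bar\tau_n,\dots,-\bar\tau_1;\vec y_n,\dots,\vec y_1)
\]
holds for real times, since $G^{(n)}$ is real, symmetric and reflection
invariant. It extends to all times by analyticity and continuity. At imaginary
times it is hermiticity.

\emph{Cluster property.} By invariance we may take $a=(0,\vec a)$. For fixed
$\tau$, each integrand in \eqref{Phi} is then the integral of an $L^2$ function
against the translate of another $L^2$ function by $\lambda\vec a$. It therefore
tends to zero. The estimates above do not depend on $\lambda$. Dominated
convergence gives $\Phi\to0$ pointwise, and by \eqref{Phibound} also after
integration against test functions.

\emph{Mass gap.} For $\vp\in\SC(\R^{d-1})$, the function
$e^{m_0\tau}\langle K(\tau,\cdot),\vp\rangle$ is polynomially bounded on
$\overline\HP$, by (L2) and Lemma \ref{K}. On the imaginary axis it is at most
$C\w\tau^N\min(\|\vp\|_{L^1},\|\vp\|_{L^2})$. The Phragm\'en--Lindel\"of theorem
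gives
\[
\|K(\tau,\cdot)\|_E\le C\w\tau^Ne^{-m_0\Re\tau}.
\]
Hence \eqref{Phibound} holds with the extra factor $e^{-m_0\Re(\tau_n-\tau_1)}$.
By (L2), $w$ is supported where $q_j^0\ge m_0$ for all $j$. Lorentz invariance
then gives $[q_j,q_j]\ge m_0^2$.
\end{proof}

\subsection{A formula in real time}

For test functions on Minkowski space we write
$f(x)=\int e^{i[q,x]}\tilde f(q)\,dq$. Put $D(x)=\int e^{i[q,x]}\rho(q)\,dq$ and
\begin{equation}\label{u}
u_f^\pm(x)=\int D(\pm(x-y))f(y)\,dy=(2\pi)^d\int\rho(\pm q)\tilde f(q)e^{i[q,x]}\,dq .
\end{equation}
These functions are smooth and polynomially bounded.

\begin{Proposition}\label{realtime}
There are linear maps $f\mapsto v_f^\pm$ and $f\mapsto r_f$ on $\SC(\R^d)$ such
that, for all $n\ge2$,
\begin{equation}\label{W}
\WC_n(f_1\otimes\cdots\otimes f_n)=\sum_\pm\int_{\R^d_+}\prod_{l=1}^nv^\pm_{f_l}\,dx
+\sum_{j=1}^n\int_{\R^d}\Big(\prod_{l<j}u^+_{f_l}\Big)\,r_{f_j}\Big(\prod_{l>j}u^-_{f_l}\Big)dx .
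\end{equation}
They have the following properties.
\begin{enumerate}
\item The maps $f\mapsto v_f^\pm\in E_+$ and $f\mapsto\w x^Lr_f\in L^1$ are
continuous, for every $L$.
\item If $\tilde f$ has compact support in the spacelike region, then
$u_f^\pm=v_f^\pm=0$ and $\widetilde{r_f}(q)=g(-[q,q])\tilde f(q)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
It suffices to treat regular $G$. For general $G$ one applies the maps of $G_0$
to $(\mu^2+\Box)^Jf$.

For regular $G$ we have $D(x)=K(-ix^0,\vec x)$. At spacelike $x$ this equals
$\gamma(\sqrt{-[x,x]})$. So the continuous, polynomially bounded function
$Z(x)=i(D(x)-D(-x))$ is supported in $\cone\cup-\cone$.

Let all $\tau_l=-ix_l^0$ be imaginary. By Cauchy's theorem the paths in
\eqref{Phi} may be made to pass through $0$. The vertical sides at infinity
vanish along a sequence, by the $E_+$-bound of Lemma \ref{K}. We obtain
\[
\Phi=\int_{-\infty}^0B_0\,d\tau+\int_0^\infty B_n\,d\tau
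+\sum_{j=1}^n\int_0^{\tau_j}(B_{j-1}-B_j)\,d\tau .
\]
With $\tau=-ix^0$, the $j$-th term of the sum is
\[
\int_0^{x_j^0}dx^0\int d\vec x\ \prod_{l<j}D(x-x_l)\ Z(x-x_j)\prod_{l>j}D(x_l-x).
\]
Integration against the $f_l$ gives \eqref{W}, with
\[
v_f^\pm(t,\vec x)=\int K(t\pm iy^0,\vec x-\vec y)f(y)\,dy,\qquad
r_f=G^{\rm ret}*f+1_{\{x^0>0\}}\,Z*f ,
\]
where $G^{\rm ret}=-1_{\{x^0>0\}}Z$.

The assertion on $v_f^\pm$ in 1 follows from Lemma \ref{K}. For $\pm x^0>0$ the
value $r_f(x)$ involves only points $y$ with $y-x\in\pm\cone$, and for these
$|x|\le2|y|$. Thus
\[
|r_f(x)|\le C\int_{|y|\ge|x|/2}\w y^N|f(y)|\,dy .
\]
This proves 1 and justifies the interchange of integrals above.

In the situation of 2, the functions $u_f^\pm$, $v_f^\pm$ and $Z*f$ vanish,
because their kernels have spectrum in $\cone\cup-\cone$. So
$r_f=G^{\rm ret}*f$. For $z>0$, rotate the two halves of the time integral
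defining $\hat G(z,\vec k)$ onto the imaginary axis, as in Lemma \ref{FT}. This
gives, as distributions in $\vec k$,
\[
g(z^2+|\vec k|^2)=\int e^{-zx^0-i\vec k\cdot\vec x}\,G^{\rm ret}(x)\,dx .
\]
Both sides are holomorphic in $z\in\HP$. Letting $z\to iq^0$ shows that
convolution with $G^{\rm ret}$ multiplies $\tilde f$ by $g(-[q,q])$ on the
spacelike region.
\end{proof}

\section{Analytic Continuation II: One Truncated Function Decides}\label{s4}

In this section $G$ is admissible, $n=m+1\ge3$ is fixed, and we assume only that
$G^{(n)}$ has a Wightman continuation. We shall prove that $g(r^2)\in\AC$.

Put $T(y_1,\dots,y_m)=G^{(n)}(y_1,\dots,y_m,0)$. By symmetry $T$ satisfies the
hypothesis of Lemma \ref{FT}. Its Fourier transform is the locally integrable
function
\[
H(k_1,\dots,k_m)=g(|k_1|^2)\cdots g(|k_m|^2)\,g(|\kappa|^2),\qquad
\kappa=k_1+\dots+k_m .
\]

\subsection{Analyticity in momentum space}

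We recall some facts on the analytic wave front set \cite{Ho,Sj,De}. For
$u\in\SC'(\R^L)$ put
\[
\BC_\lambda u(x,\xi)=\big\langle u(x'),\,e^{-i\lambda\xi\cdot(x'-x)-\lambda|x'-x|^2/2}\big\rangle .
\]
A point $(x_0,\xi_0)$ with $\xi_0\ne0$ lies outside $WF_A(u)$ if and only if
$\BC_\lambda u=O(e^{-c\lambda})$ as $\lambda\to\infty$, uniformly near that point,
for some $c>0$. The set $WF_A(u)$ is local in $u$ and transforms as a subset of
the cotangent bundle under analytic changes of coordinates. It projects onto
the analytic singular support.

\begin{Lemma}\label{ra}
The function $g$ is real analytic on $(0,\infty)$.
\end{Lemma}

\begin{proof}
A Gaussian integration gives
\[
|\BC_\lambda H(k,y)|=(2\pi\lambda)^{dm/2}\,\big|\BC_\lambda[T(\lambda\,\cdot)](-y,k)\big| .
\]
Suppose that $k\ne0$ and that $0,y_1^0,\dots,y_m^0$ are distinct. The family
$T(\lambda\,\cdot)$ is $O(\lambda^N)$ in $\SC'$. By (L1) it is also holomorphic
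and $O(\lambda^N)$ on a fixed complex neighborhood of $-y$. Away from $-y$ the
Gaussian factor is exponentially small. Near $-y$ we shift the integration
variable $x'$ to $x'-i\eta\chi(x')k$, where $\eta>0$ is small and $\chi$ is a
cutoff equal to one near $-y$. On the new contour the real part of the exponent
is at most $-c\lambda$. These estimates are locally uniform in $(k,y)$, so
$(k,y)\notin WF_A(H)$.

Fix $s_*>0$. Let $k_1,\dots,k_n$ be the vertices of a regular $n$-gon with center
$0$ and radius $\sqrt{s_*}$, placed so that their time components are distinct.
Then $\kappa=-k_n$. Consider the functions $s_l=|k_l|^2$, $l\le m$, and
$s_n=|\kappa|^2$. At our point the differential of $\sum_lt_ls_l$ has the
components $2(t_lk_l-t_nk_n)$, $l\le m$. As the vertices are not collinear, the
$s_l$ are part of a local analytic coordinate system. For $t=\pm(1,\dots,1)$ the
components have distinct, nonzero times. So these two covectors are not in
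$WF_A(H)$.

In the new coordinates $H$ agrees locally with $g_1^{\otimes n}\otimes1$, where
$g_1$ is $g$ cut off near $s_*$. Take all $n$ coordinates equal to $s$ and the
covector equal to $(t,\dots,t,0)$. There the transform of this tensor product is
\[
(2\pi/\lambda)^{(dm-n)/2}\big(\BC_\lambda g_1(s,t)\big)^n .
\]
Hence $\BC_\lambda g_1$ is exponentially small near $(s_*,\pm1)$, and $g$ is
analytic at $s_*$.
\end{proof}

\begin{Lemma}\label{ideal}
There is an integer $J\ge1$ with the following property. Let
$P(y)=\prod_{1\le i<j\le n}P_{ij}(y_i-y_j)$, where $y_n=0$ and each $P_{ij}$ is a
complex homogeneous polynomial of degree at least $J$. Then the restriction of
$P(\partial)H$ to $(\R^d_+)^m$ extends holomorphically to $\TC^m$, with a bound
\eqref{tube}.
\end{Lemma}

\begin{proof}
Let $I$ be the set of complex polynomials $P$ for which this restriction lies in
$\LC_m$. It is an ideal. Since $H$ is rotation invariant, $I$ is stable under
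infinitesimal rotations, and hence under $SO(d)$. For $P\in I$ of bounded degree
the distributions $P(\partial)H$ form a finite dimensional invariant space. By
Lemma \ref{cov} and (L1) they all have the required extension.

By Lemma \ref{FT}, $I$ contains $\VC(y_1^0,\dots,y_m^0)^N$. It therefore contains
$\VC(e\cdot y_1,\dots,e\cdot y_m)^N$ for every real unit vector $e$. If
$y_1,\dots,y_n\in\C^d$ are distinct, one of these polynomials is nonzero at $y$.
So the complex zero set of $I$ lies in $\bigcup_{i<j}\{y_i=y_j\}$. By the
Nullstellensatz, $I$ contains a power of the product of the ideals of these
subspaces.
\end{proof}

\subsection{Differential equations for the kernel}

If $g$ is a polynomial, then $g(r^2)\in\AC$. We assume from now on that it is not.

Restrict all momenta to the $(0,1)$-plane and use the coordinates
$k^\pm=k^0\pm ik^1$. The Euclidean square of $k$ is $k^+k^-$, and
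$\delta(k)=\min\Re k^\pm$. Write
\[
k_l^\pm=a_le^{\pm\theta_l},\qquad a_l>0 .
\]
The domain $\Theta=\{\theta\in\C^m:|\Im\theta_l|<\pi/2\}$ is mapped into $\TC^m$,
and its purely imaginary points give real momenta. The square of $\kappa$ is
\[
\Sigma(\theta)=\Big(\sum_la_le^{\theta_l}\Big)\Big(\sum_la_le^{-\theta_l}\Big)\in\Omega .
\]
Varying $\theta$ changes this square and leaves the squares of the $k_l$ fixed.

We apply two operators to $H$. The first is
\[
Q=\prod_{1\le i<j\le m}(\partial_{k_i^-}-\partial_{k_j^-})^J
=\sum_\beta d_\beta\,\partial_{k^-}^\beta .
\]
It commutes with multiplication by functions of $\kappa$, so
\[
QH=g(\Sigma(\theta))A(\theta),\qquad
A(\theta)=\sum_\beta d_\beta\,e^{\beta\cdot\theta}\prod_la_l^{\beta_l}g^{(\beta_l)}(a_l^2).
\]
By Lemma \ref{ra}, every derivative of $g$ has isolated zeros. We fix the $a_l$
so that the derivatives occurring here are nonzero, and so that
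$a_1\ne B:=a_2+\dots+a_m$. Then $A$ is a nonzero exponential polynomial.

The second operator is
\[
\PC=\prod_{l=1}^m\ \prod_{|j|<J}(\partial_{\theta_l}-j),\qquad
\partial_{\theta_l}=k_l^+\partial_{k_l^+}-k_l^-\partial_{k_l^-},
\]
where $j$ runs over integers. Its $l$-th factor annihilates all polynomials in
$k_l^\pm$ of degree less than $J$. Written with its polynomial coefficients on
the left, this factor therefore contains only derivatives of order at least $J$.
Consequently $\PC Q$ is a combination, with polynomial coefficients, of
operators covered by Lemma \ref{ideal}. We obtain
\begin{equation}\label{pde}
\PC\big[g(\Sigma(\theta))A(\theta)\big]=R(\theta)
\end{equation}
near the imaginary points of $\Theta$. Here $R$ is holomorphic on $\Theta$, and
\[
|R(\theta)|\le Ce^{N|\Re\theta|}\big(\min\nolimits_l\cos\Im\theta_l\big)^{-N}.
\]

We restrict \eqref{pde} to the lines $\theta=(\zeta,-\zeta,\dots,-\zeta)+b$, with
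$b\in\R^m$. On such a line
\[
\Sigma=\alpha_0+\alpha_1\cosh2(\zeta+\zeta_0),
\]
where $\alpha_0,\zeta_0\in\R$ and $\alpha_1>0$ depend on $b$. This maps the
half-strip $\Re(\zeta+\zeta_0)>0$, $0<\Im\zeta<\pi/2$ conformally onto the upper
half-plane. Let $\theta(s,b)\in\Theta$ be the point of the line that corresponds
to $\Sigma=s$. For fixed $b$ we have $e^{2|\Re\zeta|}\le C\w s$ and
$\Im s\le C\w s\cos\Im\zeta$. Hence
\begin{equation}\label{Rbound}
|R(\theta(s,b))|\le C\w s^N(\Im s)^{-N}\qquad(\Im s>0).
\end{equation}
On the line $b=0$,
\begin{gather*}
\Sigma=a_1^2+B^2+2a_1B\cosh2\zeta,\\
\partial_{\theta_1}\Sigma=2a_1B\sinh2\zeta,\qquad
\partial_{\theta_l}\Sigma=-2a_1a_l\sinh2\zeta\quad(l\ge2).
\end{gather*}
These derivatives, and $d\Sigma/d\zeta$, vanish only where $\Sigma$ equals one of
the positive numbers $s_\pm=(a_1\pm B)^2$. If $\Im s_*\ge0$ and $s_*\ne s_\pm$,
then $\theta(s,b)$ therefore extends holomorphically to a complex neighborhood of
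$(s_*,0)$. For $s_-<s<s_+$ the point $\theta(s,0)$ is an imaginary point of
$\Theta$.

\begin{Lemma}\label{ode}
Let $\Im s_*\ge0$ and $s_*\ne s_\pm$. There are an integer $\nu\ge0$ and
arbitrarily small $b\in\R^m$ such that
\[
\PC[(h\circ\Sigma)A](\theta(s,b))=\mathcal D\big[(s-s_*)^\nu h(s)\big]
\]
for every holomorphic germ $h$ at a point near $s_*$. Here $\mathcal D$ is a
linear ordinary differential operator whose coefficients are holomorphic near
$s_*$, and whose leading coefficient does not vanish at $s_*$.
\end{Lemma}

\begin{proof}
Near $\theta_*=\theta(s_*,0)$ the set $\{\Sigma=s_*\}$ is a smooth hypersurface.
Write $A=(\Sigma-s_*)^\nu A_1$ there, with $A_1$ holomorphic and not identically
zero on the hypersurface. Every point $\theta'$ of the hypersurface near
$\theta_*$ equals $\theta(s_*,\theta'-\theta_*)$. So the holomorphic function
$b\mapsto A_1(\theta(s_*,b))$ is not identically zero, and it is nonzero at
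arbitrarily small real $b$.

Put $h_1(s)=(s-s_*)^\nu h(s)$ and expand $\PC[(h_1\circ\Sigma)A_1]$ by the chain
rule. The coefficient of the highest derivative of $h_1$ is
$A_1\prod_l(\partial_{\theta_l}\Sigma)^{2J-1}$. It does not vanish at
$\theta(s_*,b)$.
\end{proof}

\begin{Lemma}\label{hol}
The function $g$ extends holomorphically to $\Omega$.
\end{Lemma}

\begin{proof}
\emph{Meromorphic continuation.} Take a path which starts in $(s_-,s_+)$ and then
runs in the upper half-plane. Suppose that $g$ continues meromorphically along it
up to, but not including, a point $s_*$. The identity \eqref{pde} continues along
the path $\theta(s,0)$. For $s$ near a point of the path close to $s_*$, it holds
at $\theta(s,b)$ for small $b$. By analyticity in $b$, it holds for all $b$ in a
fixed ball.

With $b$ as in Lemma \ref{ode}, the function $(s-s_*)^\nu g$ solves a nonsingular
linear equation whose right side $R(\theta(s,b))$ is holomorphic near $s_*$. So
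it extends holomorphically across $s_*$. By the monodromy theorem $g$ is
meromorphic on the upper half-plane. By Lemma \ref{ra} and reflection it is
meromorphic on $\Omega$.

\emph{Absence of poles.} Suppose that $s_*\in\Omega$ is a pole of order $\nu\ge1$.
By reflection we may assume $0\le\arg s_*<\pi$. There are $k^\pm\in\HP$ with
$k^+k^-=s_*$ and both real parts arbitrarily small. Indeed, first take $|k^+|$
large, and then take $\arg k^+$ close to $\pi/2$.

Choose $k_1,\dots,k_{m-1}$ in this way. Choose $\kappa^\pm=t^{\pm1}\sqrt{s_*}$
with $t$ near $1$. Then $k_m=\kappa-k_1-\dots-k_{m-1}$ lies in $\TC$. Its square is
a nonconstant function of $t$, since $m\ge2$. We fix $t$ so that $g$ is finite and
nonzero at $k_m^+k_m^-$.

Keep all plus components fixed, and let $x_1,\dots,x_m$ be the increments of
$k_1^-,\dots,k_{m-1}^-,\kappa^-$. In these coordinates the meromorphic
continuation of $H$ is
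\[
(x_1\cdots x_m)^{-\nu}H_1(x),
\]
with $H_1$ holomorphic near $0$ and $H_1(0)\ne0$. The operator
$Q\prod_l\partial_{k_l^-}^J$ is a nonzero homogeneous polynomial
$Q_1(\partial_x)$. Its distinct monomials send $(x_1\cdots x_m)^{-\nu}$ to nonzero
multiples of distinct Laurent monomials. The lowest homogeneous part of the
Laurent series of $Q_1(\partial_x)H$ is therefore nonzero, and it has negative
degree. But $Q_1(\partial_x)H$ is holomorphic by Lemma \ref{ideal} and the
identity theorem. This is a contradiction.
\end{proof}

\subsection{The growth estimate}

\begin{Theorem}\label{nec}
Let $G$ be admissible. If $G^{(n)}$ has a Wightman continuation for one $n\ge3$,
then $g(r^2)\in\AC$.
\end{Theorem}

\begin{proof}
We keep the notation above. By Lemma \ref{hol}, \eqref{pde} holds on all of
$\Theta$. We first prove that
\begin{equation}\label{gbound}
|g(s)|\le C\w s^N|\Im s|^{-N}\qquad(s\notin\R).
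\end{equation}
By reflection it suffices to consider $\Im s>0$.

Near a positive real point $g$ is bounded. Let $s_*\le0$. By Lemma \ref{ode} and
\eqref{Rbound}, $(s-s_*)^\nu g$ solves a nonsingular equation on a half-disc at
$s_*$, with right side $O((\Im s)^{-N})$. Variation of constants, along segments
from a fixed interior point, gives $g=O((\Im s)^{-N-\nu})$. By compactness
\eqref{gbound} holds on bounded sets. By Cauchy's estimates, the derivatives of
$g$ satisfy bounds of the same form there.

Now let $s\to\infty$, that is, $\Re\zeta\to\infty$. On our lines $A$ is a finite
sum $\sum_jA^{[j]}(b)e^{j\zeta}$. Choose a real $b$ at which the highest
coefficient that is not identically zero does not vanish. For large $\Re\zeta$ all
quotients $\partial_\theta^\alpha A/A$ are then bounded, and $1/A=O(|s|^N)$.

Next,
\[
\partial_{\theta_l}\log\Sigma=k_l^+/\kappa^+-k_l^-/\kappa^- .
\]
This tends to $1$ for $l=1$, and to $-a_le^{-b_l}/\sum_{j\ge2}a_je^{-b_j}\ne0$ for
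$l\ge2$. The higher derivatives of $\log\Sigma$ are polynomials in the bounded
quotients $k_l^\pm/\kappa^\pm$.

Put $Y(t)=g(e^{t+i\phi})$ with $0<\phi<\pi$, and $L=m(2J-1)$. Divide \eqref{pde}
by $A\prod_l(\partial_{\theta_l}\log\Sigma)^{2J-1}$. For $t\ge t_0$ we get
\[
Y^{(L)}+\sum_{j<L}O(1)\,Y^{(j)}=O\big(e^{Nt}(\sin\phi)^{-N}\big),
\]
uniformly in $\phi$. The initial values at $t_0$ are $O((\sin\phi)^{-N})$.
Gronwall's inequality completes the proof of \eqref{gbound}.

Since $\Im r^2=2\Re r\Im r$, the estimate \eqref{gbound} gives \eqref{growth} for
$g(r^2)$ in the region $|\Im r|\ge\frac14\Re r$. For a point outside this region,
with real part $x$, apply the maximum principle to
\[
\big((r-x)^2-x^2/4\big)^Ng(r^2)
\]
on the disc $|r-x|\le x/2$, with $N$ an integer for which \eqref{gbound} holds.
On the boundary circle the first factor has modulus $(x|\Im r|)^N$. At the given
point it has modulus at least $(x^2/4)^N$. This gives \eqref{growth} on all of
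$\HP$.
\end{proof}

\section{On the Hilbert Space Structure Condition}\label{s5}

In this section $G$ is admissible with $\gamma\in\AC$, so that $W_n^T=c_n\WC_n$.
We first express the condition $\gamma\in\AC_0$ in real time. Put
\[
|f|_\ve=\max_\pm\ \sup_x\ \w x^{-\ve}|u_f^\pm(x)| .
\]
This is a supremum of continuous seminorms. If it is finite on $\SC(\R^d)$, it is
continuous by the Banach--Steinhaus theorem. Note also that
$u_f^-(x)=u^+_{f(-\cdot)}(-x)$.

\begin{Lemma}\label{sub}
We have $\gamma\in\AC_0$ if and only if $|f|_\ve<\infty$ for all
$f\in\SC(\R^d)$ and all $\ve>0$.
\end{Lemma}

\begin{proof}
Let $\gamma\in\AC_0$ and put
$D_\eta(x)=\gamma(\sqrt{(\eta-ix^0)^2+|\vec x|^2})$. By \eqref{sqrt},
$|D_\eta(x)|\le C\w x^\ve\eta^{-N}$ for $0<\eta\le1$. Since
$\partial_\eta^j(D_\eta*f)=D_\eta*(i\partial_0)^jf$, all these derivatives are
$O(\w x^\ve\eta^{-N})$, with the same $N$. Taylor's formula at $\eta=1$, with a
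remainder of order greater than $N$, gives
\[
u_f^+=\lim_{\eta\downarrow0}D_\eta*f=O(\w x^\ve).
\]

For the converse, let $\chi$ be a smooth function with bounded derivatives which
equals one near $\cone$ and is supported in a translate of $\cone$. Put
$\tilde f_\eta(q)=\chi(q)e^{-\eta q^0}$. Each Schwartz norm of $f_\eta$ is bounded
by a power of $1/\eta$ as $\eta\to0$, and
\[
(2\pi)^d\gamma(\eta-it)=u^+_{f_\eta}(t,\vec0).
\]
The continuity of $|\cdot|_\ve$ gives \eqref{growth} with $a=\ve$ in the strip
$0<\Re r\le1$. The Phragm\'en--Lindel\"of theorem, applied to $r^{-\ve}\gamma(r)$,
gives it for $\Re r\ge1$.
\end{proof}

The next proof adapts that of \cite[Section 2]{AGW2}. There a single Schwartz norm
is required to control all truncated functions; we let the norm depend on the
number of variables.

\begin{Proposition}\label{hs}
If $\gamma\in\AC_0$, then $\{W_n\}$ satisfies the HSSC.
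\end{Proposition}

\begin{proof}
By Proposition \ref{realtime} and Lemma \ref{sub},
\begin{equation}\label{semi}
\|f\|_{(m)}=|f|_{1/m}+\|v_f^+\|_{E_+}+\|v_f^-\|_{E_+}+\|\w x^2r_f\|_{L^1}
\end{equation}
is a continuous seminorm. Apply \eqref{W} to any subfamily of
$f_1,\dots,f_m,h_1,\dots,h_n$. The factors $u^\pm$ together grow at most like
$\w x^{m/m+n/n}=\w x^2$, and the factor $r$ absorbs this growth. Summing over
partitions, we obtain
\[
|W_{m+n}(f_1\otimes\cdots\otimes f_m\otimes h_1\otimes\cdots\otimes h_n)|
\le C_{m+n}\prod_i\|f_i\|_{(m)}\prod_j\|h_j\|_{(n)} .
\]
We have $C_{m+n}\le C'_mC'_n$ with $C'_m=\max(1,C_0,\dots,C_{2m})$.

By nuclearity, the $m$-fold projective tensor power of $\|\cdot\|_{(m)}$ is
continuous on $\SC(\R^{dm})$. So $C'_m$ times this seminorm is dominated by a
continuous Hilbert seminorm $p_m$, which may be chosen invariant under
$f\mapsto f^*$. These seminorms satisfy the HSSC.
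\end{proof}

For the converse we use five test variables to measure the values of an
arbitrarily high power of $u_h^-$. This requires a kinematical fact.

\begin{Lemma}\label{kin}
Let $q_*\in\R^d$, and let $\ell$ range over a compact subset of
$\cone\setminus\{0\}$. Every $k\in\R^d$ can be written as
\[
k=q_*+\Lambda_1\ell+\Lambda_2\ell-\Lambda_4\ell-\Lambda_5\ell ,
\]
where the $\Lambda_j$ are orthochronous Lorentz transformations, possibly
improper, and $\|\Lambda_j^{\pm1}\|\le C\w k$ uniformly in $\ell$.
\end{Lemma}

\begin{proof}
Write $k-q_*=P-P'$ with $P'=(C_1\w k,\vec0)$ and $C_1$ large. A boost of bounded
norm takes each of $P,P'$ to a vector $(\lambda,\vec0)$ with
$2\ell^0\le\lambda\le C\w k$. Boost $\ell$ in the direction of $\vec\ell$ (in any
direction if $\vec\ell=0$) until its energy is $\lambda/2$. This boost has norm
at most $\lambda/\ell^0$. The resulting vector and its spatial reflection add up
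to $(\lambda,\vec0)$.
\end{proof}

\begin{Proposition}\label{hn}
If $F$ is non-Gaussian and $\{W_n\}$ satisfies the HSSC, then $\gamma\in\AC_0$.
\end{Proposition}

\begin{proof}
If $\supp\rho\subset\{0\}$, then $G$ is a polynomial off the origin. This
polynomial vanishes, because $\hat G$ is locally square integrable, and so
$\gamma=0$. We may therefore assume that $\rho\ne0$ on $\{q^0>0\}$. Then
$g\not\equiv0$.

\emph{Step 1: a bound of fixed order.} The seminorm
\[
f\mapsto\sup\{|W_{j+m}(f\otimes h)|:\ m\ge0,\ p_m(h)\le1\}
\]
on $\SC(\R^{dj})$ is finite by the HSSC. It is therefore continuous, by the
Banach--Steinhaus theorem. For $j\le5$ these seminorms are bounded by multiples
of one norm $\|\cdot\|_N$.

Expand $W^T_{5+m}$ into products of the functions $W$, and insert test functions
$h_1,\dots,h_m$ in the last $m$ variables. Each term is a tensor product of at
most five $\|\cdot\|_N$-bounded functionals of the first five variables. For odd
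$m$ we have $c_{5+m}>0$. Hence
\begin{equation}\label{five}
|\WC_{5+m}(f\otimes h_1\otimes\cdots\otimes h_m)|\le C(h_1,\dots,h_m)\,\|f\|_{5N}
\qquad(f\in\SC(\R^{5d}))
\end{equation}
for all odd $m$, with $N$ independent of $m$.

\emph{Step 2: a spacelike third variable.} Let $\tilde f(q_1,\dots,q_5)$ have
compact support in the set where $q_3$ is spacelike. Then
\begin{equation}\label{J}
\WC_{5+m}(f\otimes h_1\otimes\cdots\otimes h_m)=(2\pi)^{4d}\int J_f\prod_{l=1}^mu^-_{h_l}\,dx ,
\end{equation}
where $J_f$ is the Schwartz function
\[
J_f(x)=\int\rho(q_1)\rho(q_2)\,g(-[q_3,q_3])\,\rho(-q_4)\rho(-q_5)\,
\tilde f(q)\,e^{i[q_1+\dots+q_5,x]}\,dq .
\]
Indeed, for product functions $f$ only the term $j=3$ of \eqref{W} survives, by
part 2 of Proposition \ref{realtime}. The general case follows by continuity.

\emph{Step 3: prescribing $J_f$.} Choose $q_*$ and $R_0>0$ such that the closed
ball of radius $2R_0$ about $q_*$ is spacelike and $g(-[q,q])\ne0$ on it. Choose
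$b\in C_c^\infty(\{q^0>0\})$ with $\langle\rho,b\rangle=1$.

For small $\delta$, split $b$ by a smooth partition of unity into $O(\delta^{-d})$
pieces of diameter at most $\delta$. The pairing of one of the pieces with $\rho$
has modulus at least $c\delta^d$. After normalizing this piece we get $b_\delta$
with
\[
\langle\rho,b_\delta\rangle=1,\qquad
\sup|\partial^\alpha b_\delta|\le C_\alpha\delta^{-d-|\alpha|} .
\]
It is supported within distance $\delta$ of a point
$\ell\in\supp\rho\cap\supp b$.

Given $k\in\R^d$, take $\delta=c/\w k$ and apply Lemma \ref{kin} to this $\ell$.
If $c$ is small, then $\delta\sum_j\|\Lambda_j\|\le R_0$. Let $\tilde\vp$ be
smooth and supported in the ball of radius $R_0$ about $k$, and put
\[
\tilde f(q)=\tilde\vp(q_1+\dots+q_5)\,
\frac{b_\delta(\Lambda_1^{-1}q_1)\,b_\delta(\Lambda_2^{-1}q_2)\,
b_\delta(-\Lambda_4^{-1}q_4)\,b_\delta(-\Lambda_5^{-1}q_5)}{g(-[q_3,q_3])} .
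\]
On the support of $\tilde f$ we have $|q_3-q_*|\le2R_0$. So $\tilde f$ is a test
function of the kind used in Step 2. The distribution $\rho$ is invariant under
the $\Lambda_j$, since $G$ is also invariant under spatial reflections. Therefore
$J_f=\vp$.

\emph{Step 4: conclusion.} Take a smooth partition of unity $\sum_k\chi(q-k)=1$,
where $k$ runs over a lattice and $\chi$ is supported in $\{|q|\le R_0\}$. For
$x_*\in\R^d$ and an integer $L$, apply Step 3 to
\[
\tilde\vp(q)=\chi(q-k)\,(1+|q|^2)^{-L}e^{-i[q,x_*]} .
\]
The support of $\tilde f$ lies in a ball of radius $C\w k$. Each derivative of
$\tilde f$ costs at most a factor $C\w k^2\w{x_*}$. Hence
\[
\|f\|_{5N}\le C_L\w k^{N_1-2L}\w{x_*}^{N_1},
\]
where $N_1$ depends only on $N$ and $d$. Fix $L$ with $2L>N_1+d$.

Let $h\in\SC(\R^d)$, let $m$ be odd, and put $Y=(u_h^-)^m$. The function
$(1-\Delta)^LY$ is a finite linear combination of products of $m$ functions
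$u^-_{h_l}$. By \eqref{five} and \eqref{J},
\[
\Big|\int\vp\,(1-\Delta)^LY\,dx\Big|\le C_{m,h}\w k^{N_1-2L}\w{x_*}^{N_1}.
\]
The sum of these integrals over $k$ equals $(2\pi)^dY(x_*)$ as a distribution in
$x_*$. By the estimate it also converges locally uniformly. We conclude that
\[
|u_h^-(x_*)|\le C'_{m,h}\w{x_*}^{N_1/m}.
\]
Since $m$ can be taken arbitrarily large, Lemma \ref{sub} gives $\gamma\in\AC_0$.
\end{proof}

\section{The Classification of the Kernels}\label{s6}

We can now state the main theorem.

\begin{Theorem}\label{main}
Let $d\ge2$, let $G$ be an admissible kernel, and let $F$ be a centered,
non-Gaussian generalized white noise with moments of all orders. For $X=G*F$ the
following are equivalent.
\begin{enumerate}
\item All Schwinger functions $S_n$ have Wightman continuations.
\item $S_n^T$ has a Wightman continuation for one $n\ge3$ with $c_n\ne0$, for
instance $n=4$.
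\item $G(x)=\gamma(|x|)$ for $x\ne0$, with $\gamma\in\AC$.
\item $\hat G(k)=\gamma_1(|k|)$ for $k\ne0$, with $\gamma_1\in\AC$.
\item On $\R^d_+$, $G$ is the Laplace transform of a Lorentz invariant tempered
distribution supported in $\cone$.
\end{enumerate}
If these conditions hold, then $W_n^T=c_n\WC_n$, with $\WC_n$ given by \eqref{W}.
The Wightman distributions are Poincar\'e invariant, local and hermitian, and they
have the cluster property. If $e^{m_0r}\gamma(r)\in\AC$ with $m_0>0$, they satisfy
the strong spectral condition with mass gap $m_0$. They satisfy the Hilbert space
structure condition if and only if $\gamma\in\AC_0$.
\end{Theorem}

\begin{proof}
Statement 1 implies 2 because $c_4>0$, and 2 implies 4 by Theorem \ref{nec}.
Statements 3, 4 and 5 are equivalent by Proposition \ref{radial}. By Theorem
\ref{suff}, statement 3 implies 1 and the listed properties. The formula is
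Proposition \ref{realtime}. The last assertion combines Propositions \ref{hs} and
\ref{hn}.
\end{proof}

\begin{Example}\rm
Let $G$ be as in \eqref{old}. With $\omega=(m^2+|\vec k|^2)^{1/2}$, the profile
of $C_m$ is
\[
C_m(r)=(2\pi)^{1-d}\int\frac{e^{-\omega r}}{2\omega}\,d\vec k .
\]
Thus $|C_m(r)|\le C_m(\Re r)\le Cm^{-2}(\Re r)^{-d}$, and $e^{m_0t}C_m(t)$
decreases in $t>0$ for $m\ge m_0$. It follows that $\gamma\in\AC_0$ and
$e^{m_0r}\gamma\in\AC$. So the continuation, with all the properties listed in
\cite[Theorem 7.10]{AGW}, exists for every kernel \eqref{old}, without a
temperedness assumption.
\end{Example}

\begin{Example}\rm
For $\alpha>0$, the massless kernel with $\hat G=|k|^{-2\alpha}$ is admissible
exactly when $\alpha<d/4$. Its profile is a multiple of $r^{2\alpha-d}$, which
lies in $\AC_0$. The massless fields of \cite[Remark 2.4]{AGW}, driven by a noise
with all moments, therefore have clustering Wightman functions satisfying the
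HSSC throughout this range.
\end{Example}

\begin{Example}\rm
Both conditions in Theorem \ref{main} are real restrictions, even for kernels
mapping $\SC$ to $\SC$. For $G=e^{-|x|^2}$ the Schwinger functions are entire, but
they have no Wightman continuation. For $G=|x|e^{-|x|}$ the continuation exists
and has a mass gap, but the HSSC fails.
\end{Example}

\begin{Remark}\rm
The restriction $n\ge3$ in statement 2 is needed. By Proposition \ref{radial},
$G^{(2)}$ has a continuation if and only if $g(r^2)^2\in\AC$. This also settles the
case of Gaussian noise. Now take
\[
g(s)=\Big(\frac{1+s^2}{1+s}\Big)^{1/2},\qquad\text{so that}\qquad
g(s)^2=s-1+\frac2{1+s}.
\]
The kernel maps $\SC$ to $\SC$, and $G^{(2)}$ continues to twice the two-point
function of the free field of mass one. But $g(r^2)$ has branch points at
$r=e^{\pm i\pi/4}$. By Theorem \ref{nec}, no $G^{(n)}$ with $n\ge3$ has a
continuation.
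\end{Remark}

\begin{Remark}\rm
Theorem \ref{nec} is false for $d=1$. Take
\[
\hat G(k)=\frac{k^2(k^4-16)(k^4+64)}{k^4+4}.
\]
Its poles $\pm1\pm i$ are simple, and it vanishes at every sum of two poles. For
each pole $a$, the product $\hat G(k)\hat G(k+a)$ is therefore a polynomial. On the
plane $k_1+k_2+k_3=0$ it follows that $\hat G(k_1)\hat G(k_2)\hat G(k_3)$ is a
polynomial plus a sum of terms $P_{l,a}(k)/(k_l-a)$, with polynomials $P_{l,a}$.
So $G^{(3)}$ vanishes at distinct points and has the continuation zero, although
$\hat G$ has poles in $\HP$.
\end{Remark}

\end{document}
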